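\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SP}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calPP}{\boldsymbol{\mathcal{P}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{A short proof of well-posedness for the functional equation of a randomly reinforced urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aletti, May and Secchi proved that a boundary value problem for maps from a quadrant into the probability distributions on $[0,1]$, arising from a two-color urn with equal mean reinforcements, is well-posed. We give a short, self-contained proof. Two one-step inequalities show that the iterates of the urn operator converge uniformly, and existence, uniqueness and continuous dependence on the boundary datum follow. We also give short proofs of their two companion theorems, on continuity in the parameters and on solutions without point masses.
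\end{abstract}

\section{Introduction}

This paper concerns the functional equation
\begin{equation}\label{eq:FE}
\G(x,y)=\frac{x}{x+y}\int_0^\beta\G(x+k,y)\,\mu(dk)+\frac{y}{x+y}\int_0^\beta\G(x,y+k)\,\nu(dk).
\end{equation}
The parameters $\mu$ and $\nu$ are probability distributions on $[0,\beta]$ with a common positive mean. The unknown $\G$ assigns a probability distribution on $[0,1]$ to each point of $\SP=[0,\infty)^2\setminus\{(0,0)\}$.

The right side of \eqref{eq:FE} describes one draw from a randomly reinforced urn holding $x$ black and $y$ white balls. A color is chosen with probability proportional to its amount, and that amount is increased by a random quantity, with law $\mu$ for black and $\nu$ for white. The law of the limit proportion of black balls solves \eqref{eq:FE}. For P\'olya's urn, where $\mu=\nu=\delta_1$, this law is $\mathrm{Beta}(x,y)$.

Aletti, May and Secchi \cite{AMS12}, extending their work \cite{AMS07} on the case $\mu=\nu$, showed that \eqref{eq:FE} is well-posed once the behavior of $\G$ at infinity is prescribed. Their proof starts from the almost sure convergence of the urn proportion \cite{MPS06}. It estimates both parts of the Doob decomposition by means of inverse moments of binomial variables, obtains continuity by coupling two urns, and transports the resulting special solution to a general datum. For uniqueness it passes to projective coordinates and adapts a fixed point argument of \cite{AMS07}. The urn can also be studied by embedding it in a branching process \cite{Athreya69,Janson24}. This gives almost sure limits for a fixed initial composition, whereas the boundary value problem also asks for continuity and uniform estimates as the composition varies.

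Our proof works directly with the operator $A$ defined by the right side of \eqref{eq:FE}. Put $s=x+y$ and $z=x/s$. We check that, on all of $\SP$,
\[
A\Big((z-a)^2+\frac\beta s\Big)\le (z-a)^2+\frac\beta s
\quad(0\le a\le 1),
\qquad
Ae^{-s}\le\rho\, e^{-s},
\]
for a constant $\rho<1$. The first inequality keeps all iterates of $A$ near the boundary datum when $s$ is large. The second erases whatever happens when $s$ is bounded. Together they make the iterates uniformly Cauchy, for every datum at once. No martingale theorem, coupling or earlier result on urns is needed for this.

The theorems below are those of \cite{AMS12}; our contribution is the proof, and its general tools are classical. Bounding a modulus of continuity by a quadratic is Korovkin's device \cite{Korovkin53}. Barriers were used to control iterates of Markov operators by Arazy and Engli\v{s} \cite{AE01} and by Prunaru \cite{Prunaru11}. Prunaru's theorem assumes the strong Feller property, which $A$ lacks even for P\'olya's urn. The one-step formulas for the urn proportion appear in \cite{AMS09,AMS12}. Our uniqueness argument is a quantitative form of a referee's observation recorded in \cite[Remark~4.5]{AMS12}.

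Section~\ref{sec:problem} states the problem and the results. Section~\ref{sec:operator} proves the two inequalities, and Section~\ref{sec:solution} deduces the main theorem and continuity in the parameters. Section~\ref{sec:diffuse}, which is not needed for the main theorem, deals with point masses.

\section{Problem and main results}\label{sec:problem}

\subsection{The Wasserstein metric}

On the set $\calP([0,b])$ of probability distributions on $[0,b]$ we use the metric
\begin{equation}\label{eq:dW}
d_W(\xi_1,\xi_2)=\int_0^b|F_{\xi_1}(t)-F_{\xi_2}(t)|\,dt,
\end{equation}
where $F_\xi$ is the distribution function of $\xi$. It is standard that $d_W$ metrizes weak convergence and makes $\calP([0,b])$ compact, hence complete. On $\calP([0,1])$ we have $d_W\le1$.

\subsection{Parameters, boundary data and solutions}

Fix $0<m_0\le\beta<\infty$. The parameter set $\calPP$ consists of the pairs $(\mu,\nu)$ of distributions on $[0,\beta]$ having a common mean $m\ge m_0$. It is compact for the sum of the two Wasserstein distances.

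A \emph{boundary datum} is a continuous map $\varphi:[0,1]\to\calP([0,1])$. The distance between two data is $d_\infty(\varphi_1,\varphi_2)=\sup_t d_W(\varphi_1(t),\varphi_2(t))$. The datum $t\mapsto\delta_t$ is denoted by $\delta$.

Throughout, $s=x+y$ and $z=x/s$ are regarded as functions of the point $p=(x,y)\in\SP$. Similarly, for maps $\G,\HH:\SP\to\calP([0,1])$, we write $d_W(\G,\HH)$ for the function $p\mapsto d_W(\G(p),\HH(p))$. As in \cite{AMS12}, the space $C(\SP,\calP([0,1]))$ of continuous maps carries the metric
\[
d=\sum_{n\ge1}2^{-n}\frac{d_n}{1+d_n},
\qquad
d_n(\G,\HH)=\sup_{\{s\ge1/n\}}d_W(\G,\HH).
\]
Note that $d(\G,\HH)\le\sup_{\SP}d_W(\G,\HH)$.

\subsection{The problem}

\textbf{Problem (P).} Given $(\mu,\nu)\in\calPP$ and a boundary datum $\varphi$, find $\G\in C(\SP,\calP([0,1]))$ that satisfies \eqref{eq:FE} on $\SP$, together with
\begin{gather}
\G(0,y)=\varphi(0),\qquad \G(x,0)=\varphi(1)\qquad(x,y>0),\label{eq:axes}\\
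d_W(\G,\varphi(z))\to0\quad\text{as } s\to\infty,\ \text{uniformly in } z.\label{eq:infty}
\end{gather}

\subsection{Main results}

The main theorem is \cite[Theorem~2.1]{AMS12}, with the continuous dependence made explicit.

\begin{theorem}\label{th:main}
Problem (P) has exactly one solution $\G^\varphi_{(\mu,\nu)}$. For any two boundary data,
\begin{equation}\label{eq:stab}
\sup_{\SP}d_W\big(\G^{\varphi_1}_{(\mu,\nu)},\G^{\varphi_2}_{(\mu,\nu)}\big)\le d_\infty(\varphi_1,\varphi_2).
\end{equation}
\end{theorem}

The two companion results are \cite[Theorems~2.2 and~2.3]{AMS12}.

\begin{theorem}\label{th:param}
For each boundary datum $\varphi$, the map $(\mu,\nu)\mapsto\G^\varphi_{(\mu,\nu)}$ from $\calPP$ to $(C(\SP,\calP([0,1])),d)$ is uniformly continuous and has compact image.
\end{theorem}

Call $\varphi$ \emph{monotonic} if $\varphi(t)$ is nondecreasing in $t$ for the stochastic order.

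\begin{theorem}\label{th:diffuse}
Let $\varphi$ be monotonic and let $x,y>0$. Then $\G^\varphi_{(\mu,\nu)}(x,y)$ and $\Phi=\int_0^1\varphi(t)\,dt$ have point masses at exactly the same points. In particular, one of them has no point masses if and only if the other has none.
\end{theorem}

\section{The urn operator: two inequalities}\label{sec:operator}

Fix $(\mu,\nu)\in\calPP$, with common mean $m$. For a Borel map $g$ on $\SP$, with values in $[0,\infty)$ or in $\calP([0,1])$, set
\[
Ag(x,y)=z\int g(x+k,y)\,\mu(dk)+(1-z)\int g(x,y+k)\,\nu(dk).
\]
Equation \eqref{eq:FE} reads $\G=A\G$. On real functions $A$ is linear and monotone, and it fixes constants. By dominated convergence it preserves bounded continuous functions. Testing against continuous functions on $[0,1]$, we see that it also preserves $C(\SP,\calP([0,1]))$. Finally, the distribution function of a mixture is the mixture of the distribution functions, so \eqref{eq:dW}, Fubini's theorem and induction give
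\begin{equation}\label{eq:convex}
d_W(A^n\G,A^n\HH)\le A^n d_W(\G,\HH)\qquad(n\ge0).
\end{equation}

\begin{lemma}\label{lem:barrier}
For every $a\in[0,1]$, the function $B_a=(z-a)^2+\beta/s$ satisfies $AB_a\le B_a$ on $\SP$.
\end{lemma}

\begin{proof}
Fix a point of $\SP$ and put
\[
r(k)=\frac{k}{s+k},\qquad
\theta=\frac ms-\frac m{s+\beta}=\frac{m\beta}{s(s+\beta)}.
\]
For $k\in[0,\beta]$ we have $\frac k{s+\beta}\le r(k)\le\frac ks$ and $r(k)^2\le\frac{\beta}{s+\beta}\cdot\frac ks$. Hence $\int r\,d\mu$ and $\int r\,d\nu$ both lie in the interval $[\frac m{s+\beta},\frac ms]$, which has length $\theta$, while $\int r^2d\mu$ and $\int r^2d\nu$ are at most $\theta$.

Adding $k$ to $x$ changes $z$ by $(1-z)r(k)$, and adding $k$ to $y$ changes it by $-z\,r(k)$. In both cases $1/s$ decreases by $r(k)/s$. Therefore
\begin{align*}
AB_a-B_a={}&2(z-a)\,z(1-z)\Big(\int r\,d\mu-\int r\,d\nu\Big)\\
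&+z(1-z)\Big((1-z)\int r^2d\mu+z\int r^2d\nu\Big)\\
&-\frac\beta s\Big(z\int r\,d\mu+(1-z)\int r\,d\nu\Big)\\
\le{}&\frac\theta2+\frac\theta4-\theta<0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\rho=1-m_0e^{-\beta}\in(0,1)$ and $c\ge0$. If a Borel function $g:\SP\to[0,1]$ satisfies $g\le c$ on $\{s\ge L\}$, then
\[
A^ng\le c+e^L\rho^n\quad\text{on }\SP,\text{ for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Since $e^{-k}\le1-ke^{-\beta}$ on $[0,\beta]$, we have $Ae^{-s}\le\rho e^{-s}$. Now apply $A^n$ to the inequality $g\le c+e^Le^{-s}$.
\end{proof}

\section{Solving the problem}\label{sec:solution}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) \emph{Existence.} Define the continuous maps $\G_0=\varphi(z)$ and $\G_n=A^n\G_0$. Let $\epsilon>0$. Since $\varphi$ is uniformly continuous and $d_W\le1$, there is $K>0$ with
\[
d_W(\varphi(t),\varphi(a))\le\epsilon+K(t-a)^2\qquad(t,a\in[0,1]).
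\]
For fixed $a$, the constant map $\varphi(a)$ is fixed by $A$. Thus \eqref{eq:convex} and Lemma~\ref{lem:barrier} give
\[
d_W(\G_j,\varphi(a))\le A^j(\epsilon+KB_a)\le\epsilon+KB_a\qquad(j\ge0).
\]
Evaluate this at a point $p$, choosing $a=z(p)$, so that $B_a(p)=\beta/s(p)$. With $L=K\beta/\epsilon$ we obtain
\begin{equation}\label{eq:far}
d_W(\G_j,\G_0)\le2\epsilon\quad\text{on }\{s\ge L\},\text{ for all }j\ge0.
\end{equation}
By \eqref{eq:convex} and Lemma~\ref{lem:decay}, it follows that
\begin{equation}\label{eq:cauchy}
d_W(\G_{n+j},\G_n)\le A^nd_W(\G_j,\G_0)\le2\epsilon+e^L\rho^n\quad\text{on }\SP,\text{ for all }n,j\ge0.
\end{equation}
So $\G_n$ converges uniformly on $\SP$ to a continuous map $\G$. By \eqref{eq:convex} we may pass to the limit in $\G_{n+1}=A\G_n$, which gives $\G=A\G$. Letting $j\to\infty$ in \eqref{eq:far} gives \eqref{eq:infty}. On each axis $A$ averages only values on that axis, where $\G_0$ is constant. Hence every $\G_n$ satisfies \eqref{eq:axes}, and so does $\G$.

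\medskip
(ii) \emph{Uniqueness and continuous dependence.} Let $\G$ and $\HH$ be any solutions with data $\varphi_1$ and $\varphi_2$, and put $g=d_W(\G,\HH)$. By \eqref{eq:convex}, $g\le A^ng$ for all $n$. If $c>d_\infty(\varphi_1,\varphi_2)$, then \eqref{eq:infty} shows that $g\le c$ on some set $\{s\ge L\}$. Lemma~\ref{lem:decay}, with $n\to\infty$, gives $g\le c$ on all of $\SP$. This proves \eqref{eq:stab}, and the case $\varphi_1=\varphi_2$ is uniqueness.
\end{proof}

The main theorem is now proved. Its constants $K$, $L$ and $\rho$ do not depend on $(\mu,\nu)\in\calPP$, and this yields the second theorem.

\begin{proof}[Proof of Theorem~\ref{th:param}]
Let $q_\mu$ and $q_\nu$ be the quantile functions of $\mu$ and $\nu$. Then
\[
\G_{n+1}(x,y)=z\int_0^1\G_n(x+q_\mu(v),y)\,dv+(1-z)\int_0^1\G_n(x,y+q_\nu(v))\,dv.
\]
Weak convergence of distributions implies almost everywhere convergence of their quantile functions. By induction and dominated convergence, each $\G_n$ is therefore jointly continuous in $(\mu,\nu,x,y)\in\calPP\times\SP$. The estimate \eqref{eq:cauchy} is uniform on $\calPP\times\SP$, so the solution is jointly continuous too.

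In particular the solution is uniformly continuous on the compact set $\calPP\times\{1/n\le s\le L\}$. On $\{s\ge L\}$, any two solutions with datum $\varphi$ are within $4\epsilon$ of each other, by \eqref{eq:far}. Hence $(\mu,\nu)\mapsto\G^\varphi_{(\mu,\nu)}$ is uniformly continuous for each $d_n$, and thus for $d$. Its image is compact because $\calPP$ is.
\end{proof}

The probabilistic description of the solution given in \cite{AMS12} can now be read off. From here on we drop the subscript $(\mu,\nu)$. Let $(P_n)$ be the urn process, that is, the Markov chain on $\SP$ with transition operator $A$, started at $P_0=p$. Put $Z_n=z(P_n)$.

\begin{corollary}\label{cor:urn}
The sequence $Z_n$ converges almost surely to a random variable $Z_\infty$ with law $\G^\delta(p)$. Moreover,
\begin{equation}\label{eq:rep}
\G^\varphi(p)=\int_0^1\varphi(t)\,\G^\delta(p)(dt),
\qquad
\bE\big(Z_\infty-z(p)\big)^2\le\frac{\beta}{s(p)}.
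\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:barrier}, $B_0(P_n)=Z_n^2+\beta/s(P_n)$ is a nonnegative supermartingale, so it converges almost surely. As $1/s(P_n)$ is nonincreasing, $Z_n$ converges as well. Letting $n\to\infty$ in $\G_n(p)=\bE\,\varphi(Z_n)$ gives $\G^\varphi(p)=\bE\,\varphi(Z_\infty)$, which identifies $\G^\delta(p)$ and proves the first formula. For the second, take $a=z(p)$ and let $n\to\infty$ in $\bE(Z_n-a)^2\le B_a(p)$.
\end{proof}

\section{Solutions without point masses}\label{sec:diffuse}

Theorem~\ref{th:diffuse} reduces to the following proposition. The absence of point masses at $0$ and $1$ is due to May and Flournoy \cite{MF09}. In $(0,1)$ it was derived in \cite{AMS09} from a conditional central limit theorem; see also \cite{Zhang11}. We use one-step inequalities instead. The logarithmic function in step (i) adapts Volkov's argument for P\'olya's urn \cite[Lemma~2.4]{Volkov01}, and step (ii) is in the spirit of Pemantle's nonconvergence arguments \cite{Pemantle90}.

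\begin{proposition}\label{prop:canon}
If $p=(x,y)$ with $x,y>0$, then $\G^\delta(p)$ has no point masses and gives positive mass to every nonempty open interval in $[0,1]$.
\end{proposition}

\begin{proof}
(i) \emph{No mass at $0$ or $1$.} On the set $\{x>0\}$, which the chain never leaves, consider
\[
V=\log\frac1z+\frac\beta x=\log s-h(x),
\qquad
h(x)=\log x-\frac\beta x.
\]
For $k\in[0,\beta]$ we have $\log(s+k)-\log s\le k/s$ and
\[
h(x+k)-h(x)\ge\frac k{x+k}+\frac{\beta k}{x(x+k)}\ge\frac kx.
\]
Thus $AV-V\le m/s-zm/x=0$. By Fatou's lemma, $\bE\log(1/Z_\infty)\le V(p)<\infty$, so there is no mass at $0$. Exchanging the colors shows that there is none at $1$.

\medskip
(ii) \emph{No mass at $a\in(0,1)$.} Put $u=\G^\delta(\cdot)(\{a\})$ and $w=s(z-a)^2$. Then $Au=u$, and the inequality in \eqref{eq:rep} gives $uw\le\beta$ on $\SP$. It remains to show that the chain reaches arbitrarily large values of $w$.

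In one step let $I$ be the indicator of a black draw and let $R$ be the reinforcement. The new value of $w$ is
\[
(s+R)\Big(z-a+\frac{R(I-z)}{s+R}\Big)^2
=w+R(z-a)^2+2R(I-z)(z-a)+\frac{R^2(I-z)^2}{s+R}.
\]
Given either color, $R$ has mean $m\le\beta$ and second moment at least $m^2$. Since $\bE(I-z)=0$ and $\bE(I-z)^2=z(1-z)$, we get
\[
Aw-w\ge\frac{m^2}{s+\beta}\big((z-a)^2+z(1-z)\big)\ge\frac{c}{s+\beta},
\qquad c=m^2\min(a,1-a)^2,
\]
where we used $(z-a)^2+z(1-z)=z(1-a)^2+(1-z)a^2$. Also, $\sqrt w=|x-as|/\sqrt s$ increases in one step by at most $R/\sqrt{s+R}\le\sqrt\beta$.

Take $M>w(p)$ and let $\tau=\inf\{n:w(P_n)\ge M\}$. Since $s(P_j)\le s(p)+j\beta$, for every $n$ we have
\[
(\sqrt M+\sqrt\beta)^2\ge\bE\,w(P_{n\wedge\tau})\ge\sum_{j<n}\frac{c\,\PP(\tau>j)}{s(p)+(j+1)\beta}.
\]
The harmonic series diverges, so $\tau<\infty$ almost surely. Stopping the bounded martingale $u(P_n)$ gives $u(p)=\bE\,u(P_\tau)\le\beta/M$. Now let $M\to\infty$.

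\medskip
(iii) \emph{Open intervals.} Let $J$ be an open interval in $[0,1]$, let $a\in J$, and put $u=\G^\delta(\cdot)(J)$. Suppose that $u(p)=0$. We have $u=Au\ge0$, and both $\mu$ and $\nu$ give positive mass to $[m,\beta]$. So from any zero of $u$ with $x,y>0$ we can reach another zero by adding a suitable amount in $[m,\beta]$ to whichever coordinate we choose.

Starting from $p$, repeatedly increase $x$ when $x\le as$, and $y$ otherwise. Along the resulting sequence of zeros, $s\to\infty$ and $x-as$ stays bounded, so $z\to a$. By \eqref{eq:infty}, $\G^\delta$ tends to $\delta_a$ along this sequence. Hence $u\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diffuse}]
Fix $b\in[0,1]$ and put $\psi(t)=\varphi(t)(\{b\})$. As noted in \cite{AMS12}, $\psi$ is the difference of the monotone functions $t\mapsto\varphi(t)([0,b])$ and $t\mapsto\varphi(t)([0,b))$, so it is continuous outside a countable set. By \eqref{eq:rep},
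\[
\Phi(\{b\})=\int_0^1\psi(t)\,dt,
\qquad
\G^\varphi(x,y)(\{b\})=\int_0^1\psi(t)\,\G^\delta(x,y)(dt).
\]
If $\psi$ is positive at some point of continuity, it is positive on an open interval, and both integrals are positive by Proposition~\ref{prop:canon}. Otherwise $\psi$ vanishes outside a countable set, and both integrals are zero by the same proposition.
\end{proof}

\end{document}
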